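\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,esint}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathscr Q}
\newcommand{\A}{\mathbb A}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title{\bf\Large Volberg's Problem and a Littlewood--Paley Characterization
of Matrix $A_\infty$ Weights
\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 46E35; Secondary 42B25, 42B30, 42C40, 47A56.\endgraf
{\it Key words and phrases.} matrix weight, reducing operator,
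Triebel--Lizorkin space, Hardy space, reverse H\"older inequality, wavelet.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad
In 1997, Volberg asked for a criterion on a matrix weight $W$ and a sequence
$\A$ of matrices under which the sequence spaces $\dot f^0_{p,2}(W)$ and
$\dot f^0_{p,2}(\A)$ coincide. We solve this problem for the whole scale
$\dot f^s_{p,q}$, with no a priori assumption on $W$. For $q<p$ the criterion
is a scalar reverse H\"older inequality. For $q>p$ one also needs an $L^q$
estimate on a large subset of each cube, which is an additional restriction
already for $2\times2$ weights. For no exponents is Volberg's condition
$A_{p,\infty}$ necessary. We then find what this condition does characterize:
for every $p\in(0,\infty)$, the matrix-weighted Hardy space $H^p_W$ has its
Littlewood--Paley, or wavelet, characterization in terms of reducing operators
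if and only if $W\in A_{p,\infty}$.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

For scalar weights, the class $A_\infty$ is the standard hypothesis of
Littlewood--Paley theory. Gundy and Wheeden \cite{gw} used it to compare square
functions with maximal functions, and Bui \cite{b82} based on it the theory of
weighted Besov and Triebel--Lizorkin spaces; see also \cite{fj90}.

For matrix weights, the theory started with the work of Nazarov, Treil, and
Volberg \cite{nt96,tv97,v97} on the Hilbert transform, in which Volberg
introduced the matrix $A_\infty$ classes $A_{p,\infty}$. Frazier and Roudenko
\cite{fr04,fr21,ro03} then developed Besov and Triebel--Lizorkin spaces with
matrix $A_p$ weights, and Bu, Hyt\"onen, Yang, and Yuan \cite{bhyy2,bhyy}
carried this theory over to $A_{p,\infty}$. A basic step in these works is to
replace the weight $W$ by a sequence $\A=\{A_Q\}$ of constant matrices, one for
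each dyadic cube, by means of the equivalence
\begin{equation}\label{V}
\|t\|_{\dot f^s_{p,q}(W)}\sim\|t\|_{\dot f^s_{p,q}(\A)}.
\end{equation}
Volberg \cite[p.\,460]{v97} asked, for $s=0$ and $q=2$, exactly which $W$ and
$\A$ satisfy \eqref{V}. By \cite[Theorem 3.28]{bhyy}, it is sufficient that
$W\in A_{p,\infty}$ and that $\A$ consist of its reducing operators. Volberg's
problem itself is recorded as open in \cite[Remark 3.29]{bhyy}.

The first aim of this article is to solve this problem for all
$p\in(0,\infty)$ and $q\in(0,\infty]$ (Theorem \ref{main}). The matrices $A_Q$
must be reducing operators, and for $q=p$ nothing more is needed. For $q<p$,
\eqref{V} holds if and only if the scalar weights $|W^{1/p}z|^p$ satisfy a
dyadic reverse H\"older inequality uniformly in $z$. For $q>p$, it holds if and
only if, in addition, each dyadic cube $P$ has a subset $E$, of prescribed
relative measure less than $1$, such that
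$$
\left[\frac1{|Q|}\int_{Q\cap E}|W^{\frac1p}z|^q\right]^{\frac1q}
\lesssim\left[\fint_Q|W^{\frac1p}z|^p\right]^{\frac1p}
\quad\text{for all dyadic }Q\subset P\text{ and all }z\in\mathbb C^m.
$$
The set of $q$ for which \eqref{V} holds is then $\{p\}$, or $(0,\infty]$, or
an open interval $(0,\kappa)$ with $\kappa\in(p,\infty]$, and all these sets
occur for $2\times2$ weights (Theorem \ref{range}). In particular,
$A_{p,\infty}$ is not necessary, and in Volberg's case $p<q=2$ the uniform
scalar $A_\infty$ condition of \cite{nptv} is not sufficient.

One may therefore wonder whether $A_{p,\infty}$ is only a convenient
hypothesis. The second aim of this article is to show that it is the exact
condition for the Littlewood--Paley theorem. With $H^p_W$ defined through the
matrix-weighted grand maximal function (cf.\ \cite{bcyy}), we prove, for every
$p\in(0,\infty)$, that a doubling weight satisfies
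\begin{equation}\label{LP}
\|f\|_{H^p_W}\sim\|f\|_{\dot F^0_{p,2}(\A)}
\end{equation}
if and only if it belongs to $A_{p,\infty}$. If the right-hand side is written
with wavelets, then doubling need not be assumed (Theorem \ref{hardy}). The
main point is the necessity. The sufficiency continues \cite{b82,gw} and, for
matrix weights, \cite{fr21,nt96,v97}. For scalar weights, related
characterizations of $A_\infty$ by square sums are given in \cite{buc,fkp}.

Several ingredients are borrowed. The sufficiency in Theorem \ref{main} for
$q<p$ rests on an estimate of Nazarov \cite[Theorem 3.7]{fr21}. Hyt\"onen, Li,
Yang, and Yuan \cite{hlyy} use a weak form of the reverse H\"older inequality
for a similar purpose with operator-valued $A_p$ weights, and they show that
the pointwise and the averaging spaces may differ in infinite dimensions when
$q=\infty$. The sets $E$ come from the factorization theorem of Nikishin and
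Maurey \cite{mau,nik}, and our examples use the heavy tails of products of
random affine maps, discovered by Kesten \cite{kes}. The new steps are a
stopping time argument that turns the sets $E$ into a strong type estimate, and
a construction of functions whose maximal function is much smaller than their
square function whenever the reducing operators keep degenerating.

The article is arranged as follows. Section \ref{s2} contains the background.
Section \ref{s3} solves Volberg's problem and determines the possible ranges of
$q$. Section \ref{s4} is devoted to \eqref{LP}.

We close this section with some notation. We denote by $\Q$ the dyadic cubes of
$\mathbb R^n$, by $\Q_j$ those of edge length $2^{-j}$, and by $\Q(P)$ those
contained in $P$. A cube $Q$ has center $c_Q$, lower left corner $x_Q$, and
edge length $\ell(Q)$; $\lambda Q$ is its concentric dilate, $\widehat Q$ its
dyadic parent, and $Q^k:=Q+k\ell(Q)$ for $k\in\mathbb Z^n$. We write
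$w(E):=\int_Ew$ and $\av w_Q:=\fint_Qw$, and $\mathcal M$ is the
Hardy--Littlewood maximal operator. For a family of functions,
$\|\{g_Q\}\|_{L^p\ell^q}:=\|(\sum_Q|g_Q|^q)^{1/q}\|_{L^p}$, with a supremum if
$q=\infty$. Vectors carry no arrows, and $\|M\|$ is the operator norm of a
matrix $M$. The exponent $p\in(0,\infty)$ is fixed. Constants in $\lesssim$
and $\sim$ may depend on the weight and the fixed parameters, but not on cubes,
vectors, sequences, or functions.

\section{Background on Matrix Weights}\label{s2}

This section fixes the weight classes and collects the standard tools used
below.

\subsection{Reducing Operators and Matrix $A_\infty$ Weights}

A \emph{matrix weight} is a locally integrable function
$W:\mathbb R^n\to M_m(\mathbb C)$ that is positive definite almost everywhere.
We always write
$$
V:=W^{\frac1p}\quad\text{and}\quad w_z:=|Vz|^p,\quad z\in\mathbb C^m.
$$
Positive definite matrices $A_Q$ are \emph{reducing operators} for $W$ if
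$|A_Qz|^p\sim\av{w_z}_Q$ uniformly in $Q$ and $z$. They always exist
\cite{fr04,g03}. Applying the definition to the columns of a matrix $M$ gives
$\|A_QM\|^p\sim\fint_Q\|VM\|^p$. Hence the functions
\begin{equation}\label{gamma}
\gamma_Q:=\|VA_Q^{-1}\|\one_Q\quad\text{satisfy}\quad\fint_Q\gamma_Q^p\sim1.
\end{equation}

\begin{definition}
Let $W$ be a matrix weight with reducing operators $A_Q$.
\begin{enumerate}[\rm(i)]
\item $W$ is \emph{doubling} if $w_z(2Q)\lesssim w_z(Q)$ for all cubes $Q$ and
all $z$.
\item $W\in\mathcal R_p$ if there is $\varepsilon>0$ such that
$\av{w_z^{1+\varepsilon}}_Q\lesssim\av{w_z}_Q^{1+\varepsilon}$ for all
$Q\in\Q$ and all $z$.
\item $W\in A_{p,\infty}$ if $\fint_Q\log_+\|A_QV^{-1}\|\lesssim1$ for all
cubes $Q$.
\end{enumerate}
\end{definition}

Condition (iii) agrees with Volberg's definition by
\cite[Proposition 2.9]{bhyy}. If $W\in\mathcal R_p$, then
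$\fint_Q\gamma_Q^{p(1+\varepsilon)}\lesssim1$. If $W$ is doubling, then there
are $C_0>1$ and $d>0$ such that
\begin{equation}\label{dbl}
\|A_{\widehat Q}A_Q^{-1}\|\le C_0\quad\text{and}\quad
\|A_{Q^k}A_Q^{-1}\|\le C_0(1+|k|)^d,\qquad Q\in\Q,\ k\in\mathbb Z^n;
\end{equation}
see \cite[Lemma 2.2]{fr21}.

For $\Lambda>1$ and $Q\in\Q$, let $\ch_\Lambda(Q)$ consist of the maximal
$R\in\Q(Q)$ with $\|A_QA_R^{-1}\|>\Lambda$. Put $\mathcal S_0(P):=\{P\}$ and
$\mathcal S_{j+1}(P):=\bigcup_{Q\in\mathcal S_j(P)}\ch_\Lambda(Q)$.

\begin{lemma}\label{tree}
\begin{enumerate}[\rm(i)]
\item If $W\in A_{p,\infty}$, then $W$ is doubling, $W\in\mathcal R_p$, and,
for large $\Lambda$, the cubes of $\ch_\Lambda(Q)$ cover at most $\frac18$ of
each $Q\in\Q$.
\item If $W$ is doubling and $W\notin A_{p,\infty}$, then, for any $\Lambda>1$
and $J\in\mathbb N$, there is $P\in\Q$ such that $\mathcal S_J(P)$ covers more
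than $\frac34$ of $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), see \cite[Lemmas 2.10 and 2.18 and Proposition 2.13]{bhyy}; the last
assertion is \cite[Lemma 3.1]{v97}. If the conclusion of (ii) fails for some
$\Lambda$ and $J$, then $\mathcal S_{iJ}(P)$ covers at most $(\frac34)^i$ of
each $P\in\Q$. If $x\in P$ is not covered, then, by maximality and \eqref{dbl},
$\|A_PA_R^{-1}\|\le(C_0\Lambda)^{iJ}$ whenever $x\in R\in\Q(P)$. Lebesgue's
differentiation theorem gives $\|A_PV^{-1}(x)\|\lesssim(C_0\Lambda)^{iJ}$ for
almost all such $x$. Hence $\fint_P\log_+\|A_PV^{-1}\|\lesssim1$. By doubling,
this extends to all cubes, so that $W\in A_{p,\infty}$.
\end{proof}

\subsection{Auxiliary Inequalities}

We need the dyadic form of a result of Coifman and Fefferman \cite{cf74}. No
doubling is involved.

\begin{lemma}\label{CF}
Let $P\in\Q$ and $0\le w\in L^1(P)$. The following conditions, each required
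for all $Q\in\Q(P)$, are equivalent, with constants depending only on each
other and on $n$:
\begin{enumerate}[\rm(i)]
\item $\av w_Q\le C\av{w^{1/2}}_Q^2$;
\item $|\{x\in Q:\ w(x)\ge\beta\av w_Q\}|\ge\alpha|Q|$, where
$\alpha,\beta\in(0,1)$;
\item $\av{w^{1+\varepsilon}}_Q\le C\av w_Q^{1+\varepsilon}$, where
$\varepsilon>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
H\"older's inequality gives (iii) $\Rightarrow$ (i), and the Paley--Zygmund
inequality gives (i) $\Rightarrow$ (ii). Assume (ii) and $\av w_Q=1$. The
Calder\'on--Zygmund decomposition at height $\lambda\ge1$ yields
$w(Q\cap\{w>\lambda\})\le2^n\alpha^{-1}\lambda|Q\cap\{w>\beta\lambda\}|$.
Integrating against $\varepsilon\lambda^{\varepsilon-1}\,d\lambda$ up to $T$,
we obtain
$\fint_Qw\min\{w,T\}^\varepsilon\le1+C\varepsilon\fint_Qw\min\{w,T\}^\varepsilon$.
Take $\varepsilon$ small and let $T\to\infty$.
\end{proof}

Given $P\in\Q$, $z\ne0$, and $k\in\mathbb N$, let $\mathcal Z_k$ consist of the
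maximal $Q\in\Q(P)$ with $\av{w_z}_Q>2^{(n+1)k}\av{w_z}_P$, and let $\Omega_k$
be their union. The families $\mathcal Z_k$ are pairwise disjoint, and
\begin{equation}\label{CZ}
\av{w_z}_Q\sim2^{(n+1)k}\av{w_z}_P\quad\text{and}\quad
|Q\setminus\Omega_{k+1}|\ge\tfrac12|Q|\qquad\text{for }Q\in\mathcal Z_k.
\end{equation}

\begin{corollary}\label{half}
If there is $k$ such that $w_z(\Omega_k)\le\frac12w_z(P)$ for all $P$ and $z$,
then $W\in\mathcal R_p$.
\end{corollary}

\begin{proof}
We have $w_z\lesssim\av{w_z}_P$ almost everywhere on $P\setminus\Omega_k$.
Hence $\int_Pw_z^{1/2}\gtrsim\av{w_z}_P^{-1/2}w_z(P)$, which is Lemma
\ref{CF}(i).
\end{proof}

Part (i) of the next lemma is a familiar consequence of the Fefferman--Stein
inequality \cite{fs71} (cf.\ \cite{fj90}). Part (ii) is due to Nazarov
\cite[Theorem 3.7]{fr21}.

\begin{lemma}\label{vv}
Let $q\in(0,\infty]$ and $b_Q\ge0$ for $Q\in\Q$.
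\begin{enumerate}[\rm(i)]
\item If $0<a<\min\{p,q\}$, $\lambda\ge1$, $E_Q\subset\lambda Q$, and
$|E_Q|\ge\delta|Q|$, then
$$\|\{b_Q\one_Q\}\|_{L^p\ell^q}
\lesssim(\lambda^n/\delta)^{\frac1a}\|\{b_Q\one_{E_Q}\}\|_{L^p\ell^q}.$$
\item If $q<p<u<\infty$, and $g_Q\ge0$ is supported in $Q$ with
$\fint_Qg_Q^u\le b_Q^u$, then
$\|\{g_Q\}\|_{L^p\ell^q}\lesssim\|\{b_Q\one_Q\}\|_{L^p\ell^q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use $\one_Q\lesssim\lambda^n\delta^{-1}\mathcal M\one_{E_Q}$ and the
boundedness of $\mathcal M$ on $L^{p/a}\ell^{q/a}$. For (ii), let
$r:=(u/q)'<(p/q)'$. For $h\ge0$, H\"older's inequality gives
$\int\sum_Qg_Q^qh\lesssim\int\sum_Qb_Q^q\one_Q[\mathcal M(h^r)]^{1/r}$. Now
take the supremum over the unit ball of $L^{(p/q)'}$.
\end{proof}

Finally, we recall a form of the Nikishin--Maurey theorem \cite{mau,nik},
together with a known variational proof.

\begin{lemma}\label{nik}
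Let $r,\eta\in(0,1)$ and let $\mathcal C$ be a nonempty convex set of
nonnegative functions on a probability space, with $\int F^r\le K$ for all
$F\in\mathcal C$. Then there is a set $E$ of measure at least $1-\eta$ such
that $\int_EF\le1+(K/\eta)^{1/r}$ for all $F\in\mathcal C$.
\end{lemma}

\begin{proof}
Let $\{F_i\}\subset\mathcal C$ be a maximizing sequence for
$I(F):=\int\log(1+F)$. Since
$$
\int\log\cosh\left(\frac12\log\frac{1+F_i}{1+F_j}\right)
=I\left(\frac{F_i+F_j}2\right)-\frac{I(F_i)+I(F_j)}2\to0,
$$
a subsequence converges almost everywhere to some $F_*$, and $\int F_*^r\le K$.
As $\{\log(1+F_i)\}$ is bounded in $L^2$, we have $I(F_*)=\sup_{\mathcal C}I$.
For $F\in\mathcal C$ and $t\in(0,1)$, Fatou's lemma gives
$I((1-t)F_*+tF)\le I(F_*)$, that is, $\int\log(1-t+t\frac{1+F}{1+F_*})\le0$.
Dividing by $t$ and letting $t\downarrow0$, we get $\int\frac{1+F}{1+F_*}\le1$
by monotone convergence. Take $E:=\{F_*^r\le K/\eta\}$.
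\end{proof}

\section{Volberg's Problem}\label{s3}

Let $s\in\mathbb R$, $q\in(0,\infty]$, and let $\A=\{A_Q\}_{Q\in\Q}$ be
positive definite matrices. For $t=\{t_Q\}_{Q\in\Q}\subset\mathbb C^m$, the two
sides of \eqref{V} are
\begin{align*}
\|t\|_{\dot f^s_{p,q}(W)}
&:=\left\|\left\{|Q|^{-\frac sn-\frac12}|Vt_Q|\one_Q\right\}\right\|_{L^p\ell^q},\\
\|t\|_{\dot f^s_{p,q}(\A)}
&:=\left\|\left\{|Q|^{-\frac sn-\frac12}|A_Qt_Q|\one_Q\right\}\right\|_{L^p\ell^q}.
\end{align*}

\begin{definition}
Let $q\in(p,\infty]$ and $\eta\in(0,1)$. A matrix weight $W$ satisfies
\emph{condition $(B_{q,\eta})$} if there is a constant $C$ such that every
$P\in\Q$ has a measurable subset $E$ with $|P\setminus E|\le\eta|P|$ and
\begin{equation}\label{big}
\|Vz\|_{L^q(Q\cap E)}\le C|Q|^{\frac1q}\av{w_z}_Q^{\frac1p}
\qquad\text{for all }Q\in\Q(P)\text{ and }z\in\mathbb C^m.
\end{equation}
\end{definition}

The next two theorems are the principal results of this section.

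\begin{theorem}\label{main}
Let $s\in\mathbb R$, $p\in(0,\infty)$, $q\in(0,\infty]$, $W$ be a matrix
weight, and $\A$ be a sequence of positive definite matrices. Then \eqref{V}
holds for all sequences $t$ if and only if
\begin{enumerate}[\rm(a)]
\item $\A$ is a sequence of reducing operators for $W$;
\item if $q\ne p$, then $W\in\mathcal R_p$;
\item if $q>p$, then $W$ satisfies $(B_{q,\eta})$ for every $\eta\in(0,1)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{range}
Let $I_p(W)$ be the set of all $q\in(0,\infty]$ for which \eqref{V} holds with
the reducing operators of $W$. If $W\notin\mathcal R_p$, then $I_p(W)=\{p\}$.
If $W\in\mathcal R_p$, then
$$
I_p(W)=(0,\infty]\quad\text{or}\quad I_p(W)=(0,\kappa)
\text{ for some }\kappa\in(p,\infty].
$$
Each of these intervals is attained by a doubling $2\times2$ weight in
$\mathcal R_p\setminus A_{p,\infty}$.
\end{theorem}

\begin{remark}
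For doubling $W$, condition (b) says that the weights $w_z$ are uniformly in
$A_\infty$. Lemma \ref{CF}(ii) then holds for them with any $\alpha<1$, and
Proposition \ref{suff} below shows that it is enough to check (c) for
$\eta=\frac12$. One cannot require $E=P$: for $p<q<\infty$, the scalar
$A_\infty$ weight $|x|^{-np/q}$ satisfies \eqref{V}, but
$V\notin L^q_{\rm loc}$.
\end{remark}

Rescaling each $t_Q$, we may assume in the proofs that $s=-\frac n2$, so that
the powers of $|Q|$ disappear. Let $\A$ consist of reducing operators. Since
$|Vt_Q|\le\gamma_Q|A_Qt_Q|$ on $Q$, and since we may take
$t_Q=b_QA_Q^{-1}e_i$ with coordinate vectors $e_i$, the inequality
``$\lesssim$'' in \eqref{V} is equivalent to
\begin{equation}\label{mult}
\|\{b_Q\gamma_Q\}\|_{L^p\ell^q}\lesssim\|\{b_Q\one_Q\}\|_{L^p\ell^q},
\qquad b_Q\ge0.
\end{equation}
Likewise, \eqref{big} is equivalent to $\|\gamma_Q\|_{L^q(E)}\lesssim|Q|^{1/q}$
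for all $Q\in\Q(P)$.

\subsection{Necessity}

\begin{lemma}\label{necb}
If \eqref{V} holds, then so do {\rm(a)} and {\rm(b)}.
\end{lemma}

\begin{proof}
Sequences with one nonzero term give (a). Let $q\ne p$. Fix $P$ and $z$, and
suppose that $w_z(\Omega_N)>\frac12w_z(P)$. Put $t_Q:=z$ for
$Q\in\mathcal Z_1\cup\dots\cup\mathcal Z_N$ and $t_Q:=0$ otherwise. Then
$$
\|t\|_{\dot f^s_{p,q}(W)}^p
=\int\left\|\{\one_{\Omega_k}\}_{k=1}^N\right\|_{\ell^q}^pw_z
\sim N^{\frac pq}w_z(P).
$$
On the other hand, the averages in \eqref{CZ} grow geometrically, and so
$$
\|t\|_{\dot f^s_{p,q}(\A)}^p
\sim\sum_{k=1}^N2^{(n+1)k}\av{w_z}_P|\Omega_k|
\sim\sum_{k=1}^Nw_z(\Omega_k)\sim Nw_z(P).
$$
Thus $N^{p/q}\sim N$, which bounds $N$ independently of $P$ and $z$. Corollary
\ref{half} gives (b).
\end{proof}

\begin{lemma}\label{necc}
If $q>p$ and \eqref{mult} holds, then $W$ satisfies $(B_{q,\eta})$ for every
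$\eta\in(0,1)$.
\end{lemma}

\begin{proof}
Fix $P\in\Q$. If $q=\infty$, then \eqref{mult} gives
$\fint_P\sup_{Q\in\Q(P)}\gamma_Q^p\lesssim1$, and a sublevel set of this
supremum serves as $E$. If $q<\infty$, let $\mathcal C$ be the convex hull of
the functions $\frac{|P|}{|Q|}\gamma_Q^q$, $Q\in\Q(P)$. Each $F\in\mathcal C$
has the form $\sum b_Q^q\gamma_Q^q$ with $\sum b_Q^q|Q|=|P|$. By \eqref{mult}
and Jensen's inequality,
$$
\fint_PF^{\frac pq}\lesssim\fint_P\left(\sum b_Q^q\one_Q\right)^{\frac pq}\le1.
$$
Lemma \ref{nik} now provides a single set $E$ with
$|P\setminus E|\le\eta|P|$ and $\int_E\gamma_Q^q\lesssim|Q|$ for all
$Q\in\Q(P)$.
\end{proof}

\subsection{Sufficiency}

If $W\in\mathcal R_p$, then Lemma \ref{CF} provides $\alpha,c\in(0,1)$ such
that
\begin{equation}\label{PZ}
|\{x\in Q:\ |V(x)z|\ge c|A_Qz|\}|\ge\alpha|Q|,\qquad Q\in\Q,\ z\in\mathbb C^m.
\end{equation}
Condition $(B_{q,\eta})$ gives no information on $P\setminus E$. We deal with
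this set by stopping in terms of the reducing operators.

\begin{proposition}\label{suff}
Let $q\in(p,\infty]$. If \eqref{PZ} holds and $W$ satisfies $(B_{q,\eta})$ for
one $\eta<\alpha$, then \eqref{mult} holds.
\end{proposition}

\begin{proof}
By monotone convergence, we may assume that only finitely many $b_Q$ are
nonzero.

\emph{Step 1).} Suppose that $\|\{b_Q\one_Q\}\|_{\ell^q}\le1$ everywhere, and
put
$$
G_P:=\left\|\{b_Q\gamma_Q\}_{Q\in\Q(P)}\right\|_{\ell^q}
\quad\text{and}\quad K:=\sup_{P\in\Q}\fint_PG_P^p.
$$
Then $K<\infty$ by \eqref{gamma}. We claim that $K\lesssim1$.

Fix $P$ and the corresponding set $E$. Then
\begin{equation}\label{GE}
\|G_P\|_{L^q(E)}\lesssim
\left\|\{b_Q|Q|^{\frac1q}\}_{Q\in\Q(P)}\right\|_{\ell^q}\le|P|^{\frac1q}.
\end{equation}
For $R\in\Q(P)$, let
$$
T_R:=\left\|\{b_Q\|A_RA_Q^{-1}\|\}_{Q:\,R\subset Q\subset P}\right\|_{\ell^q}.
$$
For $\lambda>1$, let $\mathcal B$ consist of the maximal $R$ with
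$T_R>\lambda$. Since $T_P=b_P\le1$, we have $P\notin\mathcal B$.

Fix $\tau\in(\eta,\alpha)$. The cubes $R\in\mathcal B$ with
$|R\setminus E|>\tau|R|$ have total measure at most $\frac\eta\tau|P|$. For any
other $R\in\mathcal B$, the set in \eqref{PZ}, with $R$ in place of $Q$, meets
$E$ in measure at least $(\alpha-\tau)|R|$. Therefore
$|R|^{1/q}\|A_RA_Q^{-1}\|\lesssim\|\gamma_Q\|_{L^q(R\cap E)}$ for all
$Q\supset R$, and hence
$$
\lambda|R|^{\frac1q}\lesssim\|G_P\|_{L^q(R\cap E)}.
$$
By \eqref{GE}, these cubes have total measure $O(\lambda^{-q})|P|$ if
$q<\infty$, and there are none if $q=\infty$ and $\lambda$ is large. We can
thus fix $\lambda$ and $\rho<1$, independent of $P$ and $\{b_Q\}$, such that
$\sum_{R\in\mathcal B}|R|\le\rho|P|$.

Let $R\in\mathcal B$. On $R$ we have
$\gamma_Q\le\gamma_{\widehat R}\|A_{\widehat R}A_Q^{-1}\|$ for all
$Q\supset\widehat R$. Since $T_{\widehat R}\le\lambda$ and $p<q$, it follows
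that $G_P^p\le\lambda^p\gamma_{\widehat R}^p+G_R^p$ on $R$. By \eqref{gamma},
$\int_RG_P^p\le(C+K)|R|$. If $x\in P$ lies in no cube of $\mathcal B$, then
$T_R\le\lambda$ whenever $x\in R\in\Q(P)$, and Lebesgue's theorem gives
$G_P(x)\lesssim\lambda$ for almost all such $x$. Altogether,
$K\le C+\rho K$, which proves the claim.

\emph{Step 2).} In general, let $S:=\|\{b_Q\one_Q\}\|_{\ell^q}$ and, for
$k\in\mathbb Z$,
$$
\mathcal F_k:=\left\{Q\in\Q:\ b_Q\ne0,\
2^k<\|\{b_R\}_{R\supset Q}\|_{\ell^q}\le2^{k+1}\right\}.
$$
Then $\|\{b_Q\one_Q\}_{Q\in\mathcal F_k}\|_{\ell^q}\le2^{k+1}$ everywhere, and
the maximal cubes of $\mathcal F_k$ are disjoint subsets of $\{S>2^k\}$. Using
$p<q$ and applying Step 1 on these cubes, we obtain
$$
\|\{b_Q\gamma_Q\}\|_{L^p\ell^q}^p
\le\sum_k\|\{b_Q\gamma_Q\}_{Q\in\mathcal F_k}\|_{L^p\ell^q}^p
\lesssim\sum_k2^{kp}|\{S>2^k\}|\lesssim\|S\|_{L^p}^p.
$$
This is \eqref{mult}.
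\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The necessity follows from Lemmas \ref{necb} and \ref{necc}. Conversely, assume
(a), (b), and (c). If $q=p$, then \eqref{V} follows from (a) by termwise
integration. If $q\ne p$, apply Lemma \ref{vv}(i) with $E_Q$ the set in
\eqref{PZ} for $z=t_Q$. This gives
\begin{equation}\label{low}
\|t\|_{\dot f^s_{p,q}(\A)}\lesssim\|t\|_{\dot f^s_{p,q}(W)},
\end{equation}
and in fact does so for every $q$ as soon as $W\in\mathcal R_p$. The opposite
inequality is \eqref{mult}. It follows from Lemma \ref{vv}(ii) if $q<p$, and
from Proposition \ref{suff} if $q>p$.
\end{proof}

\subsection{Self-Improvement and Examples}

\begin{lemma}\label{open}
If $W\in\mathcal R_p$ and $q\in I_p(W)\cap[p,\infty)$, then $I_p(W)$ contains a
number larger than $q$.
\end{lemma}

\begin{proof}
If $q=p$, note that \eqref{big} holds with $E=P$ and the exponent
$p(1+\varepsilon)$. Let $q>p$. Given $P$, take $E$ from $(B_{q,\eta})$ with
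$\eta:=\alpha^2/4$. Let $\mathcal B$ consist of the maximal $R\in\Q(P)$ with
$|R\setminus E|>\frac\alpha2|R|$, and let
$E':=E\setminus\bigcup_{R\in\mathcal B}R$. Then
$|P\setminus E'|\le(\eta+2\eta/\alpha)|P|\le\frac34\alpha|P|$.

Fix $z$, put $u:=\one_E|Vz|^q$, and let $\widetilde u$ be obtained from $u$ by
replacing it with its average on each $R\in\mathcal B$. If $Q\in\Q(P)$ lies in
no cube of $\mathcal B$, then \eqref{big}, \eqref{PZ}, and Jensen's inequality
give
$$
\av{\widetilde u}_Q=\av u_Q\lesssim|A_Qz|^q\lesssim\av{u^{1/2}}_Q^2
\le\av{\widetilde u^{1/2}}_Q^2.
$$
On every other $Q\in\Q(P)$, the function $\widetilde u$ is constant, and
$Q\cap E'=\emptyset$. By Lemma \ref{CF}, there is $\varepsilon>0$, independent
of $P$ and $z$, such that
$\int_{Q\cap E'}u^{1+\varepsilon}\lesssim|Q||A_Qz|^{q(1+\varepsilon)}$ for all
$Q\in\Q(P)$. This is $(B_{q(1+\varepsilon),3\alpha/4})$. Proposition
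\ref{suff} and \eqref{low} show that $q(1+\varepsilon)\in I_p(W)$.
\end{proof}

We next define the examples. Fix $\Theta\in[\frac12,2)$ and let
$(\mu_0,\mu_1,\mu_2,\mu_3):=(1,2\Theta,-2\Theta,1)$. For an integer $k\ge0$
with base $4$ digits $d_i$ and for $N\in\mathbb Z$, put
$$
\pi(k):=\prod_i\mu_{d_i},\qquad\sigma(k):=\sum_{l=0}^{k-1}\pi(l),\qquad
B_N(k):=\begin{pmatrix}1&2^N\sigma(k)\\0&2^N\pi(k)\end{pmatrix}.
$$
Let $W_\Theta(x):=[B_0(k)^*B_0(k)]^{p/2}$ when $k\le|x_1|<k+1$, so that
$|V(x)z|=|B_0(k)z|$.

\begin{proposition}\label{exa}
In each of the following cases, $W_\Theta$ is doubling and belongs to
$\mathcal R_p\setminus A_{p,\infty}$.
\begin{enumerate}[\rm(i)]
\item If $\kappa\in(p,\infty)$ and $\Theta=(2-2^{-\kappa})^{1/\kappa}$, then
$I_p(W_\Theta)=(0,\kappa)$.
\item If $\Theta=1$, then $I_p(W_\Theta)=(0,\infty)$.
\item If $\Theta=\frac12$, then $I_p(W_\Theta)=(0,\infty]$.
\end{enumerate}
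\end{proposition}

\begin{proof}
Let $I$ denote the interval claimed in the case at hand. Since $\sum\mu_i=2$,
for $N,h\ge0$ and $0\le l<4^N$ we have $\pi(4^Nh+l)=\pi(h)\pi(l)$ and
$\sigma(4^Nh+l)=2^N\sigma(h)+\pi(h)\sigma(l)$. Equivalently,
\begin{equation}\label{self}
B_0(4^Nh+l)=B_{-N}(l)B_N(h).
\end{equation}
Regard $[0,1)$ as a probability space, with base $4$ digits $y_1,y_2,\dots$ and
the ergodic shift $Ty:=4y\bmod1$. Then
$$
G_N(y):=B_{-N}(\lfloor4^Ny\rfloor)=\begin{pmatrix}1&X_N\\0&\Pi_N\end{pmatrix},
\qquad\Pi_N=\prod_{i=1}^N\frac{\mu_{y_i}}2,\qquad
X_N=\sum_{i=1}^N\frac{\sigma(y_i)}2\Pi_{i-1}.
$$
We have $\mathbb E|\Pi_N|^u=[(2^{-u}+\Theta^u)/2]^N$. Hence $\|\Pi_N\|_{L^u}$
decays geometrically for every $u\in I$; in case (i) this follows from the
strict convexity of $u\mapsto(2^{-u}+\Theta^u)/2$, which equals $1$ at $0$ and
at $\kappa$. Thus $\Pi_N\to0$ and $X_N\to X$ almost everywhere and in $L^u$ for
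$u\in I$, and
\begin{equation}\label{perp}
X=X_N+\Pi_N\,X\circ T^N.
\end{equation}
The function $X$ is not constant, because $X=\frac12X\circ T$ if $y_1=0$, while
$X=\frac12+\frac12X\circ T$ if $y_1=3$. Now $\mathbb E|G_Nz|^p$ is positive for
$|z|=1$ and converges uniformly there to the positive function
$\mathbb E|z_1+Xz_2|^p$. So $\mathbb E|G_Nz|^p\sim|z|^p$ uniformly in $N$. By
\eqref{self},
$$
|A_Qz|\sim|B_N(h)z|\quad\text{if }\ell(Q)=4^N\ge1\text{ and }
4^Nh\le|x_1|\le4^N(h+1)\text{ on }Q.
$$
Moreover,
$$
B_N(h+1)B_N(h)^{-1}=\begin{pmatrix}1&1\\0&\pi(h+1)/\pi(h)\end{pmatrix},
$$
and $|\pi(h+1)|\sim|\pi(h)|$ because $\mu_0=\mu_3=1$. Hence adjacent $4$-adic
cubes of equal size have comparable $w_z$-measures; for small cubes this
follows from the case $N=0$. So $W_\Theta$ is doubling. Since
$\sup_N\|G_N\|_{L^u}<\infty$ for $u\in I$, we have
$\|\gamma_Q\|_{L^u}\lesssim|Q|^{1/u}$ for $4$-adic cubes and, by doubling, for
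all cubes. Thus $W_\Theta\in\mathcal R_p$, and $I\subset I_p(W_\Theta)$ by
Theorem \ref{main}.

Next, suppose that $(B_{q,1/2})$ holds; we show that $X\in L^q$. Let $q<\infty$
first. Take $P=[0,4^N)^n$ and $y=4^{-N}x_1$. On a cube $Q\in\Q(P)$ of edge
length $4^{N-i}\ge1$, we have $\gamma_Q\gtrsim|X_{N-i}\circ T^i|$. Sum the
bounds $\int_E\gamma_Q^q\lesssim|Q|$ over these cubes and average over $i$.
Chebyshev's inequality then shows that, for $L\le N$,
$$
\frac1L\sum_{i=0}^{L-1}|X_{N-i}\circ T^i|^q\le4C^q
\quad\text{with probability at least }\frac14.
$$
Let $N\to\infty$ and then $L\to\infty$. Birkhoff's theorem, which applies to
nonnegative functions with possibly infinite mean, gives
$\|X\|_{L^q}\le4^{1/q}C$. If $q=\infty$, the same $C$ works for all finite
exponents, and so $X\in L^\infty$.

In case (ii), $X\notin L^\infty$, because $X=\frac N2+X\circ T^N$ when
$y_1=\dots=y_N=1$. In case (i), suppose that $X\in L^\kappa$. Since
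$\inf_{c\in\mathbb R}\mathbb E|c+X|^\kappa>0$, \eqref{perp} gives
$|\Pi_N|^\kappa\lesssim\mathbb E(|X|^\kappa\mid y_1,\dots,y_N)$. Then
$\{|\Pi_N|^\kappa\}$ is uniformly integrable, which contradicts $\Pi_N\to0$ and
$\mathbb E|\Pi_N|^\kappa=1$. Hence $I_p(W_\Theta)=I$ in all cases.

Finally, $\|A_PV^{-1}\|\sim\|G_N^{-1}\|\ge|\Pi_N|^{-1}$ on $P$, and
$\Pi_N\to0$ almost everywhere. By Fatou's lemma,
$W_\Theta\notin A_{p,\infty}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
The case $W\notin\mathcal R_p$ is contained in Theorem \ref{main}. By
H\"older's inequality, $(B_{q,\eta})$ becomes weaker as $q$ decreases. So, if
$W\in\mathcal R_p$, then $I_p(W)$ is an interval containing $(0,p]$. By Lemma
\ref{open}, it has no finite largest element. Proposition \ref{exa} supplies
the examples.
\end{proof}

\section{Littlewood--Paley Characterization of $A_{p,\infty}$}\label{s4}

In this section, $\A$ always consists of reducing operators for $W$. For
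$N\in\mathbb N$, let $\mathcal F_N$ be the set of all Schwartz functions $\phi$
with $|\partial^\nu\phi(x)|\le(1+|x|)^{-n-N-|\nu|}$ for $|\nu|\le N$. With
$\phi_t:=t^{-n}\phi(\cdot/t)$, put
$$
M_Wf(x):=\sup_{\phi\in\mathcal F_N}\sup_{t>0}|V(x)(\phi_t*f)(x)|
\quad\text{and}\quad\|f\|_{H^p_W}:=\|M_Wf\|_{L^p}.
$$
Fix a Schwartz function $\varphi$ such that $\widehat\varphi$ is supported in
$\{\frac12\le|\xi|\le2\}$ and has no zeros in $\{\frac35\le|\xi|\le\frac53\}$.
Let
$$
\|f\|_{\dot F^0_{p,2}(\A)}
:=\left\|\{|A_Q(\varphi_{\ell(Q)}*f)|\one_Q\}\right\|_{L^p\ell^2}.
$$
For a function $g$ and $Q\in\Q$, we write
$g_Q:=|Q|^{-1/2}g((\cdot-x_Q)/\ell(Q))$. Let $\theta^{(0)}$ be the scaling
function and $\theta^{(1)},\dots,\theta^{(2^n-1)}$ the wavelets of a Daubechies
system of class $C^N$ \cite{d88,mey}. They are real-valued, each
$\theta^{(i)}_Q$ is supported in $KQ$ for a fixed $K\ge1$, and the wavelets
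have vanishing moments of all orders less than $N$. Put
$$
S_\A f:=\left[\sum_{Q\in\Q}\sum_{i=1}^{2^n-1}
\left|A_Q\av{f,\theta^{(i)}_Q}\right|^2\frac{\one_Q}{|Q|}\right]^{\frac12}.
$$
We can now state the second main theorem. We take $f\in(L^2)^m$ to avoid
working modulo polynomials; both sides of each equivalence may be infinite.

\begin{theorem}\label{hardy}
Let $p\in(0,\infty)$ and $W$ be a matrix weight. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $W\in A_{p,\infty}$;
\item for every sufficiently large $N$,
$\|f\|_{H^p_W}\sim\|S_\A f\|_{L^p}$ for all $f\in(L^2)^m$;
\item $W$ is doubling and, for every sufficiently large $N$, \eqref{LP} holds
for all $f\in(L^2)^m$.
\end{enumerate}
If $p\ge2$, $W$ is doubling, and $N$ is sufficiently large, then the single
inequality
\begin{equation}\label{U}
\|f\|_{\dot F^0_{p,2}(\A)}\lesssim\|f\|_{H^p_W}
\end{equation}
already implies $W\in A_{p,\infty}$.
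\end{theorem}

\subsection{Preliminaries for Function Spaces}

We use the following results of Frazier and Roudenko \cite[Section 2]{fr21}.

\begin{lemma}\label{FR}
Let $W$ be doubling and $N$ be sufficiently large. Then, for $f\in(L^2)^m$,
$$
\|f\|_{\dot F^0_{p,2}(\A)}\sim\|\{\av{f,\varphi_Q}\}\|_{\dot f^0_{p,2}(\A)}
\sim\|S_\A f\|_{L^p}.
$$
If $\psi$ is a Schwartz function all of whose moments vanish, then
$\|\sum_Qt_Q\psi_Q\|_{\dot F^0_{p,2}(\A)}\lesssim\|t\|_{\dot f^0_{p,2}(\A)}$
for finite sequences $t$.
\end{lemma}

We also need three elementary estimates. After mollification, the reflected
translates of $\theta^{(i)}$ by bounded vectors are bounded multiples of
elements of $\mathcal F_N$. Hence, for each fixed $\lambda\ge1$,
\begin{equation}\label{coef}
|V(x)\av{f,\theta_R^{(i)}}|\lesssim|R|^{\frac12}M_Wf(x),
\qquad x\in\lambda R,\ 0\le i<2^n.
\end{equation}
Next, let $\phi\in\mathcal F_N$ and $D_Q(x):=1+|x-c_Q|/\ell(Q)$. Suppose that
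$g$ is supported in $KQ$ and has vanishing moments of orders less than $N$. If
$t\ge\ell(Q)$ or $|x-c_Q|\ge K\sqrt n\,\ell(Q)$, then Taylor's formula gives,
with $r:=t/\ell(Q)$,
\begin{equation}\label{far}
|\phi_t*g(x)|\lesssim\frac{\|g\|_{L^1}}{|Q|}\frac{r^N}{[r+D_Q(x)]^{n+2N}}
\le\frac{\|g\|_{L^1}}{|Q|}\min\{r,r^{-1}\}D_Q(x)^{1-n-N}.
\end{equation}
Finally, the decay of $\phi$ shows that
\begin{equation}\label{hole}
|\phi_t*g(x)|\lesssim\frac t\rho\|g\|_{L^\infty}
\quad\text{if $g$ vanishes on the ball }B(x,\rho).
\end{equation}

\subsection{Sufficiency of $A_{p,\infty}$}

Both inequalities in Theorem \ref{hardy}(ii) use the same corona decomposition.
Let $W\in A_{p,\infty}$, let $0\le F\in L^p$, and let $u_Q\ge0$ be numbers with
$u_Q\le F$ on $Q$. For $P\in\Q$, put $m_P:=(8\fint_PF^{p/2})^{2/p}$. The
\emph{successors} of $P$ are the maximal $R\in\Q(P)$ with
$$
u_R>m_P,\quad\text{or}\quad\|A_PA_R^{-1}\|>\Lambda,\quad\text{or}\quad
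\|A_RA_P^{-1}\|>\Lambda.
$$
By Chebyshev's inequality, Lemma \ref{tree}(i), and \eqref{gamma}, we can fix
$\Lambda$ so that they cover at most half of $P$. Let $E_P$ be the rest of $P$,
and let $\mathcal C_P$ consist of the cubes of $\Q(P)$ that lie in no
successor. Starting from the cubes of some $\Q_{j_0}$ and taking successors
repeatedly, we obtain a family $\mathcal P$. The sets $E_P$, $P\in\mathcal P$,
are disjoint, and the families $\mathcal C_P$ partition
$\bigcup_{j\ge j_0}\Q_j$.

\begin{lemma}\label{sum}
Let $u\in(p,\infty)$, and let $L$ be sufficiently large in terms of $n$ and
$p$. If $h_P\ge0$ and $(\fint_{P^k}h_P^u)^{1/u}\le m_P(1+|k|)^{-L}$ for all
$P\in\mathcal P$ and $k\in\mathbb Z^n$, then
$\|\sum_{P\in\mathcal P}h_P\|_{L^p}\lesssim\|F\|_{L^p}$.
\end{lemma}

\begin{proof}
Let $q:=\frac12\min\{1,p\}$. By Lemma \ref{vv}(ii), followed by Lemma
\ref{vv}(i) with $a=\frac q2$,
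$$
\left\|\sum_Ph_P\one_{P^k}\right\|_{L^p}
\le\|\{h_P\one_{P^k}\}\|_{L^p\ell^q}
\lesssim(1+|k|)^{-L+\frac{2n}q}\left\|\sum_Pm_P\one_{E_P}\right\|_{L^p}.
$$
Since $\sum_Pm_P\one_{E_P}\lesssim[\mathcal M(F^{p/2})]^{2/p}$, the last norm
is $\lesssim\|F\|_{L^p}$. It remains to sum over $k$ with the
$\min\{1,p\}$-triangle inequality.
\end{proof}

\begin{proposition}\label{direct}
In Theorem \ref{hardy}, {\rm(i)} implies {\rm(ii)}.
\end{proposition}

\begin{proof}
\emph{Step 1).} We prove $\|f\|_{H^p_W}\lesssim\|S_\A f\|_{L^p}$. The wavelet
series of $f$ converges in $L^2$, so by Fatou's lemma we may assume that it is
finite. Choose $j_0$ below all its scales, let $F:=S_\A f$, and let $u_R^2$ be
the value on $R$ of the part of $F^2$ that comes from the cubes $Q\supset R$.
Let $f^P$ be the part of the wavelet series indexed by $\mathcal C_P$.

The function $A_Pf^P$ is supported in $KP$ and has vanishing moments. Its
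unweighted wavelet square function is at most $\Lambda m_P\one_P$. Hence
$\|A_Pf^P\|_{L^r}\lesssim m_P|P|^{1/r}$ for every $r\in(1,\infty)$; see
\cite[Chapter 6]{mey}. By the maximal theorem and \eqref{far}, its unweighted
grand maximal function $H_P$ satisfies
$(\fint_{P^k}H_P^r)^{1/r}\lesssim m_P(1+|k|)^{-N}$. On $P^k$, \eqref{dbl} gives
$M_Wf^P\lesssim(1+|k|)^d\gamma_{P^k}H_P$. Since $W\in\mathcal R_p$, H\"older's
inequality with large $r$ shows that Lemma \ref{sum} applies to a fixed
multiple of $M_Wf^P$, with $L=N-d$. This proves the estimate.

\emph{Step 2).} We prove $\|S_\A f\|_{L^p}\lesssim\|f\|_{H^p_W}$, assuming that
the right-hand side is finite. Say that $R\in\Q$ is \emph{near} $Q$ if
$R\subset3KQ$ and $\ell(R)\in\{\ell(Q),\frac12\ell(Q)\}$. Let
$$
u_Q:=|Q|^{-\frac12}\max\left\{|A_Q\av{f,\theta^{(i)}_R}|:\
R\text{ near }Q,\ 0\le i<2^n\right\}\quad\text{and}\quad F:=\sup_Qu_Q\one_Q.
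$$
By \eqref{low} with $q=\infty$ and by \eqref{coef},
$\|F\|_{L^p}\lesssim\|f\|_{H^p_W}$. Fix $P\in\mathcal P$ and put
$$
g:=A_Pf,\qquad\alpha_Q:=|\av{g,\theta_Q^{(0)}}|^2,\qquad
\beta_Q:=\sum_{i\ge1}|\av{g,\theta^{(i)}_Q}|^2.
$$
Then $\alpha_R+\beta_R\lesssim m_P^2|R|$ whenever $R$ is near a cube of
$\mathcal C_P$. We claim that
\begin{equation}\label{carl}
\sum_{Q\in\mathcal C_P,\ Q\subset Q_0}\beta_Q\lesssim m_P^2|Q_0|,
\qquad Q_0\in\mathcal C_P.
\end{equation}

Let $\mathcal T_j:=\mathcal C_P\cap\Q(Q_0)\cap\Q_j$, and let
$\partial\mathcal T_j$ consist of the $Q\in\mathcal T_j$ that are near a cube
of $\Q_j\setminus\mathcal T_j$. The systems
$\{\theta_R^{(0)}\}_{R\in\Q_{j+1}}$ and
$\{\theta_Q^{(i)}\}_{Q\in\Q_j,\,0\le i<2^n}$ are orthonormal bases of the same
space. The corresponding coefficient sequences $\xi$ and $\zeta$ of $g$ are
therefore related by $\zeta=U\xi$, where $U$ is unitary with entries
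$\av{\theta^{(0)}_R,\theta^{(i)}_Q}$. Let $\chi$ and $\chi'$ be the coordinate
projections onto the indices with $Q\in\mathcal T_j$ and with
$\widehat R\in\mathcal T_j$, respectively. Then
$$
\|\chi\zeta\|^2-\|\chi'\xi\|^2=\av{(\chi U-U\chi')\xi,\zeta}.
$$
An entry of $\chi U-U\chi'$ vanishes unless $KQ$ meets $KR$ and exactly one of
$Q$ and $\widehat R$ belongs to $\mathcal T_j$. That cube then belongs to
$\partial\mathcal T_j$, and both $Q$ and $R$ are near it. Consequently,
$$
\sum_{Q\in\mathcal T_j}\beta_Q\le\sum_{\widehat R\in\mathcal T_j}\alpha_R
-\sum_{Q\in\mathcal T_j}\alpha_Q+Cm_P^2\sum_{Q\in\partial\mathcal T_j}|Q|.
$$
Sum over $j$ up to an arbitrary level. The $\alpha$-terms telescope, and the
positive terms that remain belong to disjoint cubes $R\subset Q_0$. They
contribute $O(m_P^2|Q_0|)$. Each $Q\in\partial\mathcal T_j$ lies within
distance $O(\ell(Q))$ of the boundary of a cube $R$ with $\ell(R)\ge\ell(Q)$,
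where $R$ is either $Q_0$ or a successor of $P$ inside $Q_0$. For fixed $R$,
the measures of all such $Q$ add up to $O(|R|)$. This proves \eqref{carl}.

Let $h_P^2$ be the part of $(S_\A f)^2$ indexed by $\mathcal C_P$. Then
$h_P^2\le\Lambda^2\sum_{Q\in\mathcal C_P}\beta_Q\one_Q/|Q|$. By \eqref{carl}
and the John--Nirenberg inequality for Carleson sequences
\cite[Corollary 5.7]{fj90}, $(\fint_Ph_P^{2p})^{1/(2p)}\lesssim m_P$. Apply
Lemma \ref{sum} and let $j_0\to-\infty$.
\end{proof}

\subsection{Necessity of $A_{p,\infty}$}

In the next three results, $W$ is doubling and $N$ is sufficiently large in
terms of $n$, $p$, and the doubling constant. We first construct atoms whose
direction is prescribed at every point.

\begin{lemma}\label{atom}
Let $\mathcal A\subset\Q$ be finite. For each $Q\in\mathcal A$, let $b_Q\ge0$,
and let $v^Q:Q\to\mathbb C^m$ be measurable with $|A_Qv^Q|\le1$ and
$\fint_Q|A_Qv^Q|\ge\frac12$. Then there are scalar functions $\omega^Q$ with
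$|\omega^Q|\le\one_Q$ such that the functions $a^Q:=\omega^Qv^Q$ have vanishing
moments of orders less than $N$, vanish within distance $c\,\ell(Q)$ of
$\partial Q$, and satisfy
\begin{equation}\label{atomlow}
\left\|\sum_{Q\in\mathcal A}b_Qa^Q\right\|_{\dot F^0_{p,2}(\A)}
\ge c\,\|\{b_Q\one_Q\}_{Q\in\mathcal A}\|_{L^p\ell^2}.
\end{equation}
Here $c>0$ does not depend on $\mathcal A$, $b_Q$, or $v^Q$.
\end{lemma}

\begin{proof}
Fix $Q$, rescale it to $[0,1)^n$, and put $v:=A_Qv^Q$. Let $D$ be the number of
scalar moment conditions. At least a third of the dyadic subcubes $I$ of edge
length $2^{-k}$ satisfy $\fint_I|v|\ge\frac14$. For a fixed large $k$, we can
choose $D+1$ of them that do not touch $\partial Q$. On each chosen $I$,
multiply $v$ by a unimodular function so that one coordinate becomes
nonnegative with average at least $\frac1{4m}$. Some linear combination $a$ of
these $D+1$ pieces, whose largest coefficient has modulus $1$, satisfies all
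the moment conditions. Let $a^Q:=A_Q^{-1}a$.

The function $a$ belongs to
$$
\mathcal K:=\left\{g:\ |g|\le\one_{[0,1)^n},\
\max_{I\in\Q_k}\left|\fint_Ig\right|\ge\frac1{4m}\right\},
$$
which is weakly compact in $(L^2)^m$. No $g\in\mathcal K$ is orthogonal to all
integer translates of $\varphi$. Indeed, $\widehat\varphi$ is supported in
$(-\pi,\pi)^n$, so this would force $\widehat g\,\overline{\widehat\varphi}=0$,
and then $g=0$ because $\widehat g$ is entire. By compactness, finitely many
translates suffice to give a uniform lower bound on $\mathcal K$. Undoing the
rescaling and using \eqref{dbl}, we find a dyadic cube $Q^*\subset CQ$ with
$$
\ell(Q^*)=\ell(Q)\quad\text{and}\quad
|A_{Q^*}\av{a^Q,\varphi_{Q^*}}|\gtrsim|Q|^{\frac12}.
$$

Let $\epsilon_Q$ be independent random signs. By Lemma \ref{FR}, Khintchine's
inequality in Hilbert space at each point, and Lemma \ref{vv}(i),
\begin{align*}
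\mathbb E\left\|\sum_Q\epsilon_Qb_Qa^Q\right\|_{\dot F^0_{p,2}(\A)}^p
&\sim\int\left[\sum_{Q\in\mathcal A}\sum_{R\in\Q}b_Q^2
|A_R\av{a^Q,\varphi_R}|^2\frac{\one_R}{|R|}\right]^{\frac p2}\\
&\gtrsim\|\{b_Q\one_{Q^*}\}\|_{L^p\ell^2}^p
\gtrsim\|\{b_Q\one_Q\}\|_{L^p\ell^2}^p.
\end{align*}
Absorbing a suitable choice of signs into $\omega^Q$ gives \eqref{atomlow}.
\end{proof}

\begin{lemma}\label{above2}
Assume \eqref{LP}, or only \eqref{U} if $p\ge2$. Then \eqref{mult} holds for
some $q\in(2,\infty)$.
\end{lemma}

\begin{proof}
We first show that $W\in\mathcal R_p$. Fix $P$ and $z\ne0$, and let
$\mathcal A$ be a finite subset of $\bigcup_k\mathcal Z_k$. For
$Q\in\mathcal A\cap\mathcal Z_k$, put $E_Q:=Q\setminus\Omega_{k+1}$,
$b_Q:=|A_Qz|$, and $v^Q:=b_Q^{-1}z\one_{E_Q}$. By \eqref{CZ}, Lemma \ref{atom}
applies. Since the sets $E_Q$ are disjoint, $f:=\sum b_Qa^Q$ equals $gz$, where
$|g|\le\one_P$ and $g$ has vanishing moments. By \eqref{atomlow}, \eqref{U},
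\eqref{far}, and doubling,
$$
\sum_{Q\in\mathcal A}w_z(Q)\sim\sum_{Q\in\mathcal A}b_Q^p|E_Q|
\lesssim\|f\|_{H^p_W}^p\lesssim\int w_zD_P^{-Np}\lesssim w_z(P).
$$
Hence $kw_z(\Omega_k)\lesssim w_z(P)$ for all $k$, and Corollary \ref{half}
gives $W\in\mathcal R_p$. If $p\ge2$, the conclusion follows from Theorem
\ref{range}.

Let $p<2$. Choose a Schwartz function $\psi$ with $|\psi|\ge1$ on $[0,1]^n$ and
with $\widehat\psi$ supported in a small ball away from the origin. For a
finite sequence $t$, let $f:=\sum\epsilon_Qt_Q\psi_Q$ with random signs. Since
$|Vf|\lesssim M_Wf$, Khintchine's inequality, \eqref{LP}, and Lemma \ref{FR}
give
$$
\|t\|_{\dot f^0_{p,2}(W)}^p\lesssim\mathbb E\|Vf\|_{L^p}^p
\lesssim\mathbb E\|f\|^p_{\dot F^0_{p,2}(\A)}
\lesssim\|t\|^p_{\dot f^0_{p,2}(\A)}.
$$
Together with \eqref{low}, this shows that $2\in I_p(W)$. Theorem \ref{range}
again gives the conclusion.
\end{proof}

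We come to the main construction. If $W\notin A_{p,\infty}$, one can stack many
atoms so that each takes its values in directions that the weight nearly
annihilates at smaller scales. The square function counts all of them, whereas
the maximal function essentially sees one at a time.

\begin{proposition}\label{conv}
If \eqref{U} holds and \eqref{mult} holds for some $q\in(2,\infty)$, then
$W\in A_{p,\infty}$.
\end{proposition}

\begin{proof}
Suppose that $W\notin A_{p,\infty}$. Let $J\in\mathbb N$ and let $\Lambda$ be
large. Implicit constants in this proof are independent of $J$ and $\Lambda$.
By Lemma \ref{tree}(ii), there is $P$ such that $\mathcal S_{J+1}(P)$ covers
more than $\frac34$ of $P$. Write $\mathcal S_j:=\mathcal S_j(P)$.

\emph{Step 1). The test function.} Let $1\le j\le J$. Call $Q\in\mathcal S_j$
\emph{active} if $\ch_\Lambda(Q)$ covers at least half of $Q$, and $3Q$ lies in
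the cube $Q'\in\mathcal S_{j-1}$ that contains $Q$. The cubes of
$\mathcal S_j$ that violate the first requirement have total measure at most
$\frac12|P|$. By \eqref{dbl}, $\Lambda<C_0^{\log_2[\ell(Q')/\ell(Q)]}$, so
$\ell(Q)/\ell(Q')$ is uniformly small for large $\Lambda$. The cubes that
violate the second requirement touch $\partial Q'$, and thus have total measure
at most $\frac1{16}|P|$. Hence there is a finite family $\mathcal A$ of active
cubes that covers at least $\frac18$ of $P$ in each generation $j=1,\dots,J$.
In particular, $\sum_{Q\in\mathcal A}\one_Q$ is at most $J\one_P$, and it is at
least $\frac J{16}$ on a set of measure at least $\frac1{16}|P|$.

For $Q\in\mathcal A$ and $R\in\ch_\Lambda(Q)$, choose $z_R\in\mathbb C^m$ with
\begin{equation}\label{zR}
|A_Qz_R|=1\quad\text{and}\quad|A_Rz_R|<\Lambda^{-1}.
\end{equation}
Apply Lemma \ref{atom} with $v^Q:=\sum_{R\in\ch_\Lambda(Q)}z_R\one_R$ and
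$b_Q:=1$. The function $f:=\sum_{Q\in\mathcal A}a^Q$ satisfies
\begin{equation}\label{sqrtJ}
\|f\|_{\dot F^0_{p,2}(\A)}\gtrsim J^{\frac12}|P|^{\frac1p}.
\end{equation}

\emph{Step 2). A pointwise estimate.} We claim that
\begin{equation}\label{point}
M_Wf\lesssim\Gamma+\frac1\Lambda\sum_{j=2}^{J+1}\sum_{R\in\mathcal S_j}\gamma_R,
\quad\text{where}\quad\Gamma:=\max_{Q\in\mathcal A}\|VA_Q^{-1}\|D_Q^{2-N}.
\end{equation}
Fix $x$, $t$, and $\phi\in\mathcal F_N$. If $x\notin Q$ or $t\ge\ell(Q)$, apply
\eqref{far} to $A_Qa^Q$, or \eqref{hole} when \eqref{far} is not available.
This gives
$$
|V(x)(\phi_t*a^Q)(x)|\lesssim\Gamma(x)
\min\left\{\frac t{\ell(Q)},\frac{\ell(Q)}t\right\}D_Q(x)^{-n-1}.
$$
The sum of the right-hand side over all dyadic cubes is $O(\Gamma(x))$.

The remaining cubes of $\mathcal A$ form a chain
$Q_1\supsetneq\dots\supsetneq Q_r\ni x$ with $\ell(Q_r)>t$. Each of the last
two contributes $O(\Gamma(x))$, because $|A_Qa^Q|\le1$. Let $i\le r-2$, and let
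$R\in\ch_\Lambda(Q_i)$ contain $Q_{i+1}$. Since $Q_{i+2}$ is active, we have
$3Q_{i+2}\subset Q_{i+1}\subset R$, and so $B(x,\ell(Q_{i+2}))\subset R$. On
$R$, the function $a^{Q_i}$ is $z_R$ times a scalar function bounded by $1$.
Using \eqref{zR} for this part and \eqref{hole} for the part outside $R$, we
obtain
$$
|V(x)(\phi_t*a^{Q_i})(x)|
\lesssim|V(x)z_R|+\frac t{\ell(Q_{i+2})}\|V(x)A_{Q_i}^{-1}\|
\lesssim\frac{\gamma_R(x)}\Lambda+\frac t{\ell(Q_{i+2})}\Gamma(x).
$$
Since $\sum_it/\ell(Q_{i+2})\le2$, this proves \eqref{point}.

\emph{Step 3). Conclusion.} By \eqref{dbl},
$\|VA_Q^{-1}\|D_Q^{2-N}\lesssim(1+|k|)^{2-N+d}\gamma_{Q^k}$ on $Q^k$. From
\eqref{mult} and Lemma \ref{vv}(i) with $a:=\frac12\min\{1,p\}$, we get
\begin{align*}
\|\Gamma\|_{L^p}^p
&\lesssim\sum_{k\in\mathbb Z^n}(1+|k|)^{(2-N+d)p}
\|\{\gamma_{Q^k}\}_{Q\in\mathcal A}\|_{L^p\ell^q}^p\\
&\lesssim\sum_{k\in\mathbb Z^n}(1+|k|)^{(2-N+d+\frac na)p}
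\|\{\one_Q\}_{Q\in\mathcal A}\|_{L^p\ell^q}^p\lesssim J^{\frac pq}|P|.
\end{align*}
By \eqref{gamma}, the double sum in \eqref{point} has $L^p$ quasi-norm
$\lesssim J^{\max\{1,1/p\}}|P|^{1/p}$. Hence \eqref{sqrtJ} and \eqref{U} give
$$
J^{\frac12}\lesssim J^{\frac1q}+\Lambda^{-1}J^{\max\{1,\frac1p\}}.
$$
Letting $\Lambda\to\infty$ and then $J\to\infty$ contradicts $q>2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hardy}]
Proposition \ref{direct} shows that (i) implies (ii). Assume (ii) and test it
with $f=z\theta^{(1)}_Q$. By \eqref{coef}, we obtain
$w_z(16Q)\lesssim w_z(Q)$ for all $Q\in\Q$. Every cube $I$ contains a dyadic
cube $Q$ with $2I\subset16Q$, so $W$ is doubling, and (iii) follows from Lemma
\ref{FR}. Finally, Lemma \ref{above2} and Proposition \ref{conv} show that
(iii) implies (i), and they also give the last assertion of the theorem.
\end{proof}

\begin{thebibliography}{99}

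\bibitem{bcyy} F. Bu, Y. Chen, D. Yang and W. Yuan, Maximal function and atomic
characterizations of matrix-weighted Hardy spaces with their applications to
boundedness of Calder\'on--Zygmund operators, preprint (2025).

\bibitem{bhyy2} F. Bu, T. Hyt\"onen, D. Yang and W. Yuan, New characterizations
and properties of matrix $A_\infty$ weights, arXiv:2311.05974.

\bibitem{bhyy} F. Bu, T. Hyt\"onen, D. Yang and W. Yuan,
Besov--Triebel--Lizorkin-type spaces with matrix $A_\infty$ weights,
arXiv:2501.03050.

\bibitem{buc} S. M. Buckley, Summation conditions on weights, Michigan Math. J.
40 (1993), 153--170.

\bibitem{b82} H.-Q. Bui, Weighted Besov and Triebel spaces: interpolation by
the real method, Hiroshima Math. J. 12 (1982), 581--605.

\bibitem{cf74} R. R. Coifman and C. Fefferman, Weighted norm inequalities for
maximal functions and singular integrals, Studia Math. 51 (1974), 241--250.

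\bibitem{d88} I. Daubechies, Orthonormal bases of compactly supported wavelets,
Comm. Pure Appl. Math. 41 (1988), 909--996.

\bibitem{fs71} C. Fefferman and E. M. Stein, Some maximal inequalities, Amer.
J. Math. 93 (1971), 107--115.

\bibitem{fkp} R. Fefferman, C. Kenig and J. Pipher, The theory of weights and
the Dirichlet problem for elliptic equations, Ann. of Math. (2) 134 (1991),
65--124.

\bibitem{fj90} M. Frazier and B. Jawerth, A discrete transform and
decompositions of distribution spaces, J. Funct. Anal. 93 (1990), 34--170.

\bibitem{fr04} M. Frazier and S. Roudenko, Matrix-weighted Besov spaces and
conditions of $A_p$ type for $0<p\le1$, Indiana Univ. Math. J. 53 (2004),
1225--1254.

\bibitem{fr21} M. Frazier and S. Roudenko, Littlewood--Paley theory for
matrix-weighted function spaces, Math. Ann. 380 (2021), 487--537.

\bibitem{g03} M. Goldberg, Matrix $A_p$ weights via maximal functions, Pacific
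J. Math. 211 (2003), 201--220.

\bibitem{gw} R. F. Gundy and R. L. Wheeden, Weighted integral inequalities for
the nontangential maximal function, Lusin area integral, and Walsh--Paley
series, Studia Math. 49 (1974), 107--124.

\bibitem{hlyy} T. Hyt\"onen, Y. Li, D. Yang and W. Yuan, Real-variable theory
of function spaces with operator-valued $A_p$ weights in Banach spaces,
arXiv:2604.18303.

\bibitem{kes} H. Kesten, Random difference equations and renewal theory for
products of random matrices, Acta Math. 131 (1973), 207--248.

\bibitem{mau} B. Maurey, Th\'eor\`emes de factorisation pour les op\'erateurs
lin\'eaires \`a valeurs dans les espaces $L^p$, Ast\'erisque 11 (1974).

\bibitem{mey} Y. Meyer, Wavelets and Operators, Cambridge University Press,
Cambridge, 1992.

\bibitem{nptv} F. Nazarov, S. Petermichl, S. Treil and A. Volberg, Convex body
domination and weighted estimates with matrix weights, Adv. Math. 318 (2017),
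279--306.

\bibitem{nt96} F. Nazarov and S. Treil, The hunt for a Bellman function:
applications to estimates for singular integral operators and to other
classical problems of harmonic analysis, Algebra i Analiz 8 (1996), no. 5,
32--162.

\bibitem{nik} E. M. Nikishin, Resonance theorems and superlinear operators,
Russian Math. Surveys 25 (1970), no. 6, 125--187.

\bibitem{ro03} S. Roudenko, Matrix-weighted Besov spaces, Trans. Amer. Math.
Soc. 355 (2003), 273--314.

\bibitem{tv97} S. Treil and A. Volberg, Wavelets and the angle between past and
future, J. Funct. Anal. 143 (1997), 269--308.

\bibitem{v97} A. Volberg, Matrix $A_p$ weights via $S$-functions, J. Amer.
Math. Soc. 10 (1997), 445--466.

\end{thebibliography}

\end{document}
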